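\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\def\m#1{\boldsymbol{#1}}
\def\an#1{\left\|#1\right\|_{\mathcal A}}
\def\dn#1{\left\|#1\right\|_{\mathcal A}^*}
\def\tn#1{\left\|#1\right\|_2}
\def\ip#1{\left\langle#1\right\rangle}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\cB{\mathcal B}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{On Minimax Optimality of Atomic Norm Soft Thresholding for Complete and Incomplete Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies atomic norm soft thresholding (AST) when a sum of $K$ sinusoids is observed, in Gaussian noise of variance $\sigma^2$, at $L$ randomly chosen instants out of $M$. Yang and Xie bounded its mean squared error by a multiple of $\sigma\sqrt{\ln M/L}$ times the sum of the amplitudes. For separated frequencies and $L\geq CK\ln(eM)$, we prove a bound of order $\sigma^2K\ln(eM/K)/L$ for arbitrary amplitudes and phases, and we show that this is the minimax rate. Any separation above the threshold $\Delta_*/M$ for exact recovery from noiseless complete data is sufficient. Below this threshold AST can fail to denoise. We also prove that $\Delta_*>2$, which disproves the conjectured resolution limit of total variation minimization. As byproducts, we obtain exact gridless recovery from $O(K\ln M)$ samples without random phases, error bounds for the missing samples, and the minimax rate when $\sigma$ is unknown.
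\end{abstract}

\begin{IEEEkeywords}
Line spectral estimation, atomic norm, missing data, minimax rate, dual certificate, resolution limit.
\end{IEEEkeywords}

\section{Introduction}
Recovering a few sinusoids from noisy samples is a basic task of spectral analysis. We consider the observations
\begin{equation}\label{model}
y_j=z_j^o+e_j,\qquad z_j^o=\sum_{k=1}^K s_ke^{i2\pi n_jf_k},\qquad j\in\Omega\subset[M]=\{1,\dots,M\},
\end{equation}
where the frequencies $f_k\in[0,1)$ and amplitudes $s_k\in\bC$ are unknown. The sampling instants $n_j=j-\lceil M/2\rceil$ are centered for convenience, which affects only the phases of the $s_k$. The noise variables $e_1,\dots,e_M$ are independent, circular complex Gaussian with variance $\sigma^2>0$, and independent of $\Omega$. Put $L=|\Omega|$. The data are complete if $L=M$ and incomplete otherwise.

The gridless theory began with noiseless data. Cand\`es and Fernandez-Granda \cite{CF} showed that minimizing the atomic (or total variation) norm recovers, from complete data, frequencies that are about $4/M$ apart. The constant was lowered to $2.52$ in \cite{FG}. Simulations led to the conjecture that the transition occurs at $2/M$, that is, at the reciprocal of the cutoff frequency. Ferreira Da Costa and Dai \cite{FD} state this conjecture and prove its necessity half. For incomplete data, Tang \emph{et al.} \cite{TBSR} obtained exact recovery from $O(K\ln K\ln M+\ln^2M)$ random samples when the phases are random. Poon, Keriven and Peyr\'e \cite{PKP} allowed arbitrary phases, using $O(K\ln^2K+K\ln M)$ samples from a nonuniform distribution. For frequencies on the Fourier grid, $O(K\ln M)$ samples are known to suffice \cite{CRT,CP}.

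For noisy data, AST was introduced in \cite{BTR}. Yang and Xie \cite[Theorem 1]{YX} extended it to incomplete data and proved
\begin{equation}\label{slow}
\frac1L E\tn{\widehat{\m z}_\Omega-\m z^o_\Omega}^2\leq\frac\mu L\sum_{k=1}^K|s_k|,\qquad \mu\approx\sigma\sqrt{L\ln M},
\end{equation}
where $M$ may be replaced by the range of $\Omega$. This bound on the mean squared error (MSE) holds for all frequencies and all $\Omega$, but it decays like $L^{-1/2}$ and grows with the amplitudes. For complete data and separation $4/M$, Tang, Bhaskar and Recht \cite{TBR} proved an upper bound of order $\sigma^2K\ln M/M$ and a minimax lower bound of order $\sigma^2K\ln(M/4K)/M$. An unknown noise level is treated in \cite{BDS}, again for complete data. The stability bounds of \cite{PKP} allow incomplete data, but they are stated in terms of the noise energy and do not capture the averaging of random noise. To our knowledge, no minimax guarantee has been available for AST with missing samples.

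This paper determines the rate and the range of separations in which AST attains it. Its results are the following.
\begin{enumerate}
\item Let $\Delta_*/M$ be the separation threshold for noiseless complete data, and suppose that the frequencies are $\Delta/M$ apart with $\Delta>\Delta_*$. Given complete data or $L\geq CK\ln(eM)$ random samples, AST satisfies
\begin{equation}\label{fast}
\frac1L E\tn{\widehat{\m z}_\Omega-\m z^o_\Omega}^2\leq C\sigma^2\frac{K\ln(eM/K)}{L}
\end{equation}
for all amplitudes, where $C$ depends only on $\Delta$. This is the main result (Theorem \ref{thm:main}).
\item No estimator improves on \eqref{fast} by more than a constant factor (Theorem \ref{thm:lower}), and \eqref{fast} fails for AST when $\Delta<\Delta_*$ (Theorem \ref{thm:converse}).
\item The threshold satisfies $\Delta_*>2$, so the sufficiency half of the conjecture is false (Theorem \ref{thm:threshold}).
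\item The same sample size gives exact recovery without noise, for arbitrary phases (Corollary \ref{cor:exact}). We also bound the error on the missing samples (Theorem \ref{thm:missing}) and remove the need to know $\sigma$ (Theorem \ref{thm:sqrt}).
\end{enumerate}

We write $\ip{\m z,\m v}=\m v^H\m z$ and $\ell=\ln(eM/K)$. The vector $\m z_\Omega\in\bC^M$ is obtained from $\m z$ by setting the entries outside $\Omega$ to zero. The letters $C,c$ denote positive constants that depend at most on $\Delta$ and may change from line to line.

Section \ref{sec:pre} collects preliminaries and Section \ref{sec:threshold} studies $\Delta_*$. Section \ref{sec:cert} constructs dual certificates, which are applied to AST in Section \ref{sec:ast}. Section \ref{sec:opt} proves the converse results, and Section \ref{sec:con} concludes. Two probabilistic lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}
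\subsection{Atomic Norm and AST}
We measure frequency in units of $1/M$ and put $x_k=Mf_k$. Let $\m a(x)\in\bC^M$ have entries $e^{i2\pi n_jx/M}$, and associate with $\m v\in\bC^M$ the $M$-periodic function $q_{\m v}(x)=\m a(x)^H\m v$. The atomic norm and its dual are
\[
\an{\m z}=\min\Big\{\sum_l|c_l|:\ \m z=\sum_lc_l\m a(x_l')\Big\},\qquad \dn{\m v}=\max_x|q_{\m v}(x)|,
\]
where the sums are finite. Since the entries of $\m v$ are the Fourier coefficients of $q_{\m v}$,
\begin{equation}\label{parseval}
\tn{\m v}^2=\frac1M\int_0^M|q_{\m v}|^2,\qquad \|\m v\|_\infty\leq\frac1M\int_0^M|q_{\m v}|,\qquad \tn{\m v}\leq\dn{\m v}\leq\sqrt M\tn{\m v}.
\end{equation}
As $|n_j|\leq M/2$, Bernstein's inequality gives $|q_{\m v}^{(r)}|\leq\pi^r\dn{\m v}$. Modulo $M$, every $x$ is within $1/8$ of the grid $G=\{l/4:0\leq l<4M\}$. Hence, as in \cite{BTR,YX},
\begin{equation}\label{grid}
\dn{\m v}\leq2\max_{x\in G}|q_{\m v}(x)|,\qquad
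\min\Big\{\|\m c\|_1:\ \m z=\sum_{x\in G}c_x\m a(x)\Big\}\leq2\an{\m z},
\end{equation}
the second inequality being dual to the first.

For $\mu>0$, the AST estimate $\widehat{\m z}$ is any measurably chosen solution of
\begin{equation}\label{ast}
\min_{\m z\in\bC^M}\ \mu\an{\m z}+\tfrac12\tn{\m y_\Omega-\m z_\Omega}^2.
\end{equation}
This is the semidefinite program of \cite[Section III]{YX}. The vector $\widehat{\m z}_\Omega$ is unique, and the optimality condition is
\begin{equation}\label{kkt}
\m y_\Omega-\widehat{\m z}_\Omega\in\mu\,\partial\an{\widehat{\m z}}.
\end{equation}

\subsection{Linearization at the True Frequencies}
We take the $f_k$ to be distinct and define
\[
X=\{x_1,\dots,x_K\}+M\mathbb Z,\qquad d(x)=\min\{1,\operatorname{dist}(x,X)\},\qquad V=\operatorname{span}\{\m a(x_k),\m a'(x_k):k\in[K]\}.
\]
Let $T:\bC^M\to\bC^{2K}$ be given by $T\m v=(q_{\m v}(x_k),q_{\m v}'(x_k))_k$. Its kernel is $V^\perp$, and each of its columns has squared norm at most $(1+\pi^2)K\leq11K$.

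\begin{lem}\label{lem:taylor}
For every $x$ there is $\m t\in V$ with $\an{\m a(x)-\m t}\leq5d(x)^2$. In particular, $T\m v=\m 0$ implies $|q_{\m v}(x)|\leq5d(x)^2\dn{\m v}$.
\end{lem}
\begin{proof}
If $d(x)=1$, take $\m t=\m 0$. Otherwise let $\nu\in X$ be nearest to $x$ and take $\m t=\m a(\nu)+(x-\nu)\m a'(\nu)$. Taylor's formula and Bernstein's inequality give $|(\m a(x)-\m t)^H\m v|\leq\frac{\pi^2}2d(x)^2\dn{\m v}$ for all $\m v$.
\end{proof}

\section{The Separation Threshold}\label{sec:threshold}
\subsection{Bandlimited Interpolation}
Let $\cB_b$ be the space of bounded continuous functions on $\bR$ with spectrum in $[-b,b]$. By the Paley--Wiener theorem, its unit ball consists of the entire functions with $|q(z)|\leq e^{2\pi b|\Im z|}$. This ball is compact for locally uniform convergence. Every $q_{\m v}$ lies in $\cB_{1/2}$. Conversely, an $M$-periodic element of $\cB_b$ with $b<1/2$ equals $q_{\m v}$ for some $\m v$. A subset of $\bR$ is \emph{$\Delta$-separated} if any two of its points are at least $\Delta$ apart.

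\begin{defi}
The threshold $\Delta_*$ is the infimum of all $\Delta$ such that any unimodular values on any finite $\Delta$-separated set are interpolated by some $q\in\cB_{1/2}$ with $|q|\leq1$.
\end{defi}

Corollary \ref{cor:exact} and Theorem \ref{thm:converse} will confirm that $\Delta_*/M$ is the threshold for exact recovery from noiseless complete data.

\begin{lem}\label{lem:scale}
If $b\geq\Delta_*/(2\Delta)$, then any unimodular values on any $\Delta$-separated set, finite or not, are interpolated by some $q\in\cB_b$ with $|q|\leq1$.
\end{lem}
\begin{proof}
For a finite subset and $\Delta'>\Delta_*$, dilation gives an interpolant in the unit ball of $\cB_{\Delta'/(2\Delta)}$. Let $\Delta'$ decrease to $\Delta_*$ while the subsets exhaust the set, and take a convergent subsequence.
\end{proof}

\subsection{Failure of the Conjectured Resolution Limit}
\begin{thm}\label{thm:threshold}
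It holds that $2<\Delta_*\leq2.52$.
\end{thm}
\begin{proof}
By \cite[Proposition 2.3]{FG}, if $m\geq10^3$, any unimodular values on a subset of $\bR/\mathbb Z$ with separation $1.26/m$ are interpolated by a trigonometric polynomial of degree $m$ bounded by one. Dilating by $2m$ with $m$ large gives $\Delta_*\leq2.52$.

For the lower bound, Lemma \ref{lem:scale} shows that it suffices to find signs on a $1$-separated set that have no interpolant in the unit ball of $\cB_1$. We take
\[
\mathcal N=\{\pm(\beta+n):n=0,1,2,\dots\},\qquad \beta=\tfrac23,
\]
and use a Hermite interpolation formula of the kind familiar from Beurling--Selberg theory \cite{Va}.

The function $H(z)=\Gamma(\beta+z)^2\Gamma(\beta-z)^2$ is even, has double poles on $\mathcal N$, and is positive on $\bR\setminus\mathcal N$. Denote its principal part at $\nu$ by $g_\nu$. For $\nu=\beta+n$ we have $g_{-\nu}(z)=g_\nu(-z)$ and
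\[
g_\nu(z)=c_n\left(\frac1{(z-\nu)^2}+\frac{2d_n}{z-\nu}\right),\qquad
c_n=\frac{\Gamma(n+\frac43)^2}{n!^2},\qquad
d_n=\frac{\Gamma'}{\Gamma}(n+\tfrac43)-\frac{\Gamma'}{\Gamma}(n+1).
\]
Here $c_n=O(n^{2/3})$ and $0<d_n=O(1/n)$. Thus $\sum_\nu g_\nu(z)$ converges absolutely off $\mathcal N$, with terms $O(n^{-4/3})$. The reflection formula gives
\[
H(z)=\frac{\pi^2}{\sin^2\pi(\beta-z)}\cdot\frac{\Gamma(z+\frac23)^2}{\Gamma(z+\frac13)^2}.
\]
By Stirling's formula in $\Re z\geq0$ and by evenness, $|H(z)|\leq CN^{2/3}e^{-2\pi|\Im z|}$ on the boundary of the square with vertices $(\pm1\pm i)(\beta+N+\frac12)$, for integers $N\geq1$.

Let $F\in\cB_1$ satisfy $F'=0$ on $\mathcal N$. The principal part of $FH$ at $\nu$ is then $F(\nu)g_\nu$. For fixed $z,z'$, the integral of $F(\zeta)H(\zeta)/((\zeta-z)(\zeta-z'))$ around the square is $O(N^{-1/3})$. The residue theorem therefore yields
\begin{equation}\label{hermite}
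F(z)H(z)=\sum_{\nu\in\mathcal N}F(\nu)g_\nu(z)+\kappa_F
\end{equation}
for a constant $\kappa_F$ that is linear in $F$. For $F\equiv1$, both $H$ and the series tend to zero along the imaginary axis, so $\kappa_1=0$.

Since $d_0>0$, there is a negative $x^*\notin\mathcal N$ with $g_\beta(x^*)<0$. Choose $n_0\geq1$ so large that
\[
\sum_{\nu\in S}g_\nu(x^*)<0,\qquad\text{where } S=\{\beta\}\cup\{\beta+n:n\geq n_0\}.
\]
Suppose that $q\in\cB_1$ satisfies $|q|\leq1$, $q=1$ on $S$ and $q=-1$ on $\mathcal N\setminus S$. On the real line put $F=(1+\Re q)/2\in\cB_1$. Then $0\leq F\leq1$, and $F'=0$ on $\mathcal N$ because every node is an extremum. By \eqref{hermite}, for real $x\notin\mathcal N$,
\[
0\leq(1-F(x))H(x)=\sum_{\nu\in\mathcal N\setminus S}g_\nu(x)-\kappa_F.
\]
The set $\mathcal N\setminus S$ is bounded above, so the sum tends to zero as $x\to+\infty$ by dominated convergence. Hence $\kappa_F\leq0$. But then $0\leq F(x^*)H(x^*)=\sum_{\nu\in S}g_\nu(x^*)+\kappa_F<0$, a contradiction.
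\end{proof}

\section{Dual Certificates}\label{sec:cert}
In this section and the next we make two assumptions.
\begin{itemize}
\item[(A1)] $X$ is $\Delta$-separated for a fixed $\Delta>\Delta_*$. That is, the frequencies are $\Delta/M$ apart on the circle.
\item[(A2)] Either $\Omega=[M]$, or $\Omega$ is a uniformly random subset of size $L\geq C_1K\ln(eM)$, where $C_1=C_1(\Delta)$ is sufficiently large.
\end{itemize}
By Theorem \ref{thm:threshold}, (A1) implies $\Delta>2$, and every $\Delta>2.52$ is allowed. Let $u_k=s_k/|s_k|$, with $u_k=1$ if $s_k=0$, and extend these values periodically to $(u_\nu)_{\nu\in X}$. Define
\[
\rho(\m v)=\max\left\{\sqrt{M/K}\,\tn{\m v},\ (M/K)\|\m v\|_\infty\right\}.
\]
Put $b=\Delta_*/(2\Delta)$ and fix $\varepsilon>0$ with $b+\varepsilon<1/2$. Fix also an even, strictly positive Schwartz function $\psi$ with spectrum in $[-\varepsilon,\varepsilon]$. One is obtained by convolving a Gaussian with the square of a nonzero real even Schwartz function with spectrum in $[-\varepsilon/2,\varepsilon/2]$.

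\subsection{The Complete Data Case}
The definition of $\Delta_*$ provides only interpolants bounded by one. An error analysis needs one whose modulus drops quadratically near $X$ and whose energy is small. We obtain both properties by averaging interpolants of different sign patterns.

\begin{lem}\label{lem:complete}
There are constants $\gamma_0\in(0,1)$ and $A\geq1$, depending only on $\Delta$, and a vector $\m w\in\bC^M$ such that
\[
q_{\m w}(x_k)=u_k,\qquad |q_{\m w}(x)|\leq1-\gamma_0d(x)^2,\qquad \rho(\m w)\leq A.
\]
\end{lem}
\begin{proof}
We construct an envelope $W$, write it as a mixture of moduli of functions in $\cB_\varepsilon$, and then attach phases.

\emph{Step 1.} The function $\Psi(x)=\psi(x)\int|x-\lambda|\psi(\lambda)\,d\lambda$ is positive and Schwartz. Scale $\psi$ so that $\int\Psi=1$. Let $\eta\in(0,1)$ be a constant to be chosen in Step 2. Take $R\geq2$ such that $\int_{|x|\geq R-1}|\Psi^{(r)}|\leq\eta$ for $r=0,1,2$, and put
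\[
U=\{t:\operatorname{dist}(t,X)\leq R\},\qquad W_0(x)=\int_U\Psi(x-t)\,dt\leq1.
\]
Within distance one of $X$, the function $1-W_0$ and its first two derivatives are bounded by $\eta$. Fix a smooth $\chi$ supported in $(-1,1)$ with $0\leq\chi\leq1$ and $\chi(0)=1$. Define
\[
P_\nu(x)=\chi(x-\nu)\left[1-W_0(x)+\eta\left(1-(x-\nu)^2\right)\right],\qquad W=W_0+\sum_{\nu\in X}P_\nu.
\]
The $P_\nu$ have disjoint supports, and their $C^2$ norms are at most $C\eta$ with $C$ depending only on $\chi$. At each point, $W$ is a convex combination of $W_0$ and $1+\eta(1-d^2)$. Hence
\begin{equation}\label{envelope}
W(\nu)=1+\eta\quad(\nu\in X),\qquad W\leq1+\eta-\eta d^2,\qquad \int_0^MW\leq(2R+C)K.
\end{equation}

\emph{Step 2.} If $|t-\nu|\leq1/2$ for some $\nu\in X$, put
\[
\omega_t(\lambda)=\psi(\lambda-t)+\frac12\frac{d^2}{d\lambda^2}\frac{P_\nu(\lambda)}{\psi(\lambda-t)}.
\]
For the other $t\in U$, put $\omega_t(\lambda)=\psi(\lambda-t)$. The second term is $O(\eta)$, independently of $R$, and it is supported where $|\lambda-t|\leq3/2$. We can therefore fix $\eta$, depending only on $\psi$ and $\chi$, so that $0\leq\omega_t(\lambda)\leq2\psi(\lambda-t)$.

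Every compactly supported $C^2$ function $F$ satisfies $\frac12\int|x-\lambda|F''(\lambda)\,d\lambda=F(x)$. So $\psi(x-t)\int|x-\lambda|\omega_t(\lambda)\,d\lambda$ equals $\Psi(x-t)+P_\nu(x)$ if $|t-\nu|\leq1/2$, and equals $\Psi(x-t)$ for the other $t\in U$. Integrating in $t$ gives
\begin{equation}\label{mixture}
W(x)=\int_U\int_\bR\psi(x-t)\,|x-\lambda|\,\omega_t(\lambda)\,d\lambda\,dt.
\end{equation}

\emph{Step 3.} For $\lambda\notin X$, Lemma \ref{lem:scale} provides $Q_\lambda\in\cB_b$ with $|Q_\lambda|\leq1$ and $Q_\lambda(\nu)=u_\nu\operatorname{sgn}(\nu-\lambda)$ on $X$. Choose $Q_\lambda$ to depend only on the component of $\bR\setminus X$ containing $\lambda$, and so that $Q_{\lambda+M}(x+M)=Q_\lambda(x)$. Set
\[
Q(x)=\int_U\int_\bR\psi(x-t)\,(x-\lambda)\,Q_\lambda(x)\,\omega_t(\lambda)\,d\lambda\,dt.
\]
This function is continuous and $M$-periodic. By \eqref{mixture}, $|Q|\leq W$ and $Q(\nu)=u_\nu W(\nu)$. For each $(t,\lambda)$ the integrand has spectrum in $[-b-\varepsilon,b+\varepsilon]$, and by Fubini's theorem so does $Q$. Thus $Q/(1+\eta)=q_{\m w}$ for some $\m w$. The claims follow from \eqref{envelope} and \eqref{parseval}, with $\gamma_0=\eta/(1+\eta)$.
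\end{proof}

We also need to prescribe values and derivatives on $X$. The observation that interpolants of signs produce a Hermite basis appears in \cite{FD}. The next lemma localizes that basis.

\begin{lem}\label{lem:inverse}
After enlarging $A$, there is a linear map $J:\bC^{2K}\to\bC^M$ such that $TJ=I$ and
\[
\rho(J\m r)\leq A\tn{\m r}/\sqrt K,\qquad \dn{JT\m v}\leq A\dn{\m v}.
\]
Moreover, $TT^H\geq(M/A^2)I$.
\end{lem}
\begin{proof}
For $\nu\in X$, take $q\in\cB_b$ with $|q|\leq1$, $q(\nu)=1$ and $q=-1$ on $X\setminus\{\nu\}$. Put
\[
F_\nu(x)=\frac{1+\Re q(x)}2\cdot\frac{\psi(x-\nu)}{\psi(0)},
\]
making the choices so that $F_{\nu+M}(x+M)=F_\nu(x)$. Then $F_\nu(\nu)=1$, $F_\nu=0$ on $X\setminus\{\nu\}$, and $F_\nu'=0$ on $X$. Extend $\m r=(r_k,r_k')_k$ periodically and define $J$ by
\[
q_{J\m r}(x)=\sum_{\nu\in X}\left(r_\nu+r_\nu'(x-\nu)\right)F_\nu(x).
\]
The sum is an $M$-periodic element of $\cB_{b+\varepsilon}$, and $TJ\m r=\m r$. Its modulus is at most $C\sum_\nu(|r_\nu|+|r_\nu'|)(1+|x-\nu|)^{-2}$, while $\sum_\nu(1+|x-\nu|)^{-2}\leq C$ by separation. With the Cauchy--Schwarz inequality this gives
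\[
\max|q_{J\m r}|\leq C\|\m r\|_\infty,\qquad \int_0^M|q_{J\m r}|\leq C\sqrt K\tn{\m r},\qquad \int_0^M|q_{J\m r}|^2\leq C\tn{\m r}^2.
\]
The two bounds follow from \eqref{parseval} and $\|T\m v\|_\infty\leq\pi\dn{\m v}$. Finally, $\tn{\m r}^2=\ip{J\m r,T^H\m r}\leq AM^{-1/2}\tn{\m r}\tn{T^H\m r}$.
\end{proof}

\subsection{The Missing Data Case}
\begin{lem}\label{lem:sample}
Let $\gamma=\gamma_0/2$. There is $C_0=C_0(\Delta)$ such that the following holds with probability at least $1-e^{-cL/K}$. The vectors $\m a(x_k)_\Omega$ are linearly independent, and some $\m v$ supported on $\Omega$ satisfies
\begin{equation}\label{cert}
q_{\m v}(x_k)=u_k,\qquad |q_{\m v}(x)|\leq1-\gamma d(x)^2,\qquad \tn{\m v}^2\leq C_0K/L.
\end{equation}
\end{lem}
\begin{proof}
For $\Omega=[M]$, take $\m v=\m w$. The random case is proved in Appendix \ref{app:sample}.
\end{proof}

We call $\Omega$ \emph{good} if it has the properties in Lemma \ref{lem:sample}. This notion depends on the frequencies and phases, but not on the moduli $|s_k|$.

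\begin{cor}\label{cor:exact}
With probability at least $1-e^{-cL/K}$, the true frequencies and amplitudes form the unique decomposition that minimizes $\sum_l|c_l|$ subject to $\sum_lc_l\m a(x_l')_\Omega=\m z^o_\Omega$.
\end{cor}
\begin{proof}
For good $\Omega$, every feasible decomposition satisfies $\sum_k|s_k|=\Re\ip{\m z^o,\m v}\leq\sum_l|c_l|(1-\gamma d(x_l')^2)$. A minimizer is therefore supported on $X$, and linear independence determines its coefficients.
\end{proof}

\section{AST for Complete and Incomplete Data}\label{sec:ast}
\subsection{The Error Bound}
Bounding the noise by its dual norm would cost a factor $\ln M$. The next lemma costs only $\ell=\ln(eM/K)$. The corresponding gain for the Lasso was obtained in \cite{BLT}. Our proof uses Maurey's sampling argument, as \cite{Be} does for finite dictionaries.

\begin{lem}\label{lem:noise}
For each fixed $\Omega$ there is a random variable $\xi\geq0$ with $E\xi^4\leq C(\sigma^2K\ell)^2$ such that, for all $\m h\in\bC^M$ and $\m t\in V$,
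\[
|\ip{\m h_\Omega,\m e}|\leq\xi\tn{\m h_\Omega}+16\sigma\sqrt{L\ell}\,\an{\m h-\m t}.
\]
\end{lem}
\begin{proof}
See Appendix \ref{app:noise}.
\end{proof}

In the main theorem we allow an arbitrary remainder $\m\delta$, which may contain weak or unseparated components. Model \eqref{model} is the case $\m\delta=\m 0$. Put $C_2=160/\gamma$.

\begin{thm}\label{thm:main}
Assume (A1) and (A2), and let $\m z^o=\sum_{k=1}^Ks_k\m a(x_k)+\m\delta$ with arbitrary $s_k\in\bC$ and $\m\delta\in\bC^M$. If $\mu\geq C_2\sigma\sqrt{L\ell}$, then
\begin{equation}\label{main}
\frac1LE\tn{\widehat{\m z}_\Omega-\m z^o_\Omega}^2\leq C\frac{K\mu^2}{L^2}+\frac{6\mu}L\an{\m\delta},
\end{equation}
where the expectation is over the noise and $\Omega$. The bound also holds conditionally on every good $\Omega$. In particular, $\m\delta=\m 0$ and $\mu=C_2\sigma\sqrt{L\ell}$ give \eqref{fast}.
\end{thm}
\begin{proof}
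Suppose first that $\Omega$ is good. Write $\widehat{\m z}=\sum_lc_l\m a(x_l')$ with $\sum_l|c_l|=\an{\widehat{\m z}}$, and put
\[
\m h=\widehat{\m z}-\m z^o,\qquad D=\sum_l|c_l|\,d(x_l')^2.
\]
As in \cite{TBR}, $D$ measures the mass that is misplaced in frequency. By \eqref{cert},
\[
\Re\ip{\widehat{\m z},\m v}\leq\an{\widehat{\m z}}-\gamma D,\qquad
\Re\ip{\m z^o,\m v}\geq\sum_k|s_k|-\an{\m\delta}\geq\an{\m z^o}-2\an{\m\delta}.
\]
Since $\m v$ is supported on $\Omega$, subtraction gives
\begin{equation}\label{normdiff}
\an{\m z^o}-\an{\widehat{\m z}}\leq\tn{\m v}\tn{\m h_\Omega}-\gamma D+2\an{\m\delta}.
\end{equation}
By Lemma \ref{lem:taylor}, some $\m t\in V$ satisfies $\an{\m h-\m t}\leq5D+\an{\m\delta}$. Lemma \ref{lem:noise} then gives
\begin{equation}\label{noisebd}
|\ip{\m h_\Omega,\m e}|\leq\xi\tn{\m h_\Omega}+16\sigma\sqrt{L\ell}\left(5D+\an{\m\delta}\right).
\end{equation}
Condition \eqref{kkt} implies $\tn{\m h_\Omega}^2\leq\Re\ip{\m h_\Omega,\m e}+\mu(\an{\m z^o}-\an{\widehat{\m z}})$. Insert \eqref{normdiff} and \eqref{noisebd}, and use $16\sigma\sqrt{L\ell}\leq\gamma\mu/10$. With $Y=\xi+\mu\tn{\m v}$ we obtain
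\[
\tn{\m h_\Omega}^2+\tfrac12\gamma\mu D\leq Y\tn{\m h_\Omega}+3\mu\an{\m\delta}.
\]
Consequently,
\begin{equation}\label{basic}
\tn{\m h_\Omega}^2+\gamma\mu D\leq Y^2+6\mu\an{\m\delta},\qquad\text{where } EY^4\leq C(K\mu^2/L)^2.
\end{equation}
This proves the conditional bound.

For any $\Omega$, \eqref{kkt} and \eqref{parseval} give $\tn{\m y_\Omega-\widehat{\m z}_\Omega}\leq\mu$, so $E\tn{\m h_\Omega}^2\leq2L\sigma^2+2\mu^2\leq4\mu^2$. The sets that are not good thus contribute at most $4\mu^2e^{-cL/K}\leq CK\mu^2/L$ to the full expectation.
\end{proof}

\begin{rem}
The choice $\mu=C_2\sigma\sqrt{L\ln(eM)}$ does not involve $K$ and gives the rate $\sigma^2K\ln(eM)/L$. Hence AST is consistent when $K=o(L/\ln M)$, whereas \eqref{slow} requires $K=o(\sqrt{L/\ln M})$ for amplitudes of order one. The remainder is charged as in \eqref{slow}, up to a constant. For complete data, Theorem \ref{thm:main} closes the logarithmic gap between the two bounds of \cite{TBR}.
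\end{rem}

\subsection{Extension: The Missing Samples}
From now on $\m\delta=\m 0$. Theorem \ref{thm:main}, like \eqref{slow}, concerns the observed instants. The same rate holds at the other instants if the loss is capped at the noise level. The cap can be removed at the price of a factor $\ln^2(eK)$ in the sample size.

\begin{thm}\label{thm:missing}
Assume (A1), (A2), $L<M$ and $\mu\geq2C_2\sigma\sqrt{L\ell}$.
\begin{enumerate}
\item With the expectation over the noise and $\Omega$,
\[
\frac1{M-L}E\sum_{j\notin\Omega}\min\left\{|\widehat z_j-z_j^o|^2,\sigma^2\right\}\leq C\frac{K\mu^2}{L^2}.
\]
\item If $L\geq CK\ln^2(eK)\ln(eM)$, then with probability at least $1-e^{-cL/K}$,
\[
\frac1ME\left[\tn{\widehat{\m z}-\m z^o}^2\,\middle|\,\Omega\right]\leq C\frac{K\mu^2}{L^2}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
1) Draw $j$ uniformly outside $\Omega$. Let $\m h'$ be the error of AST on $\Omega'=\Omega\cup\{j\}$, with the same $\mu$. Applying monotonicity of the subdifferential to the two conditions \eqref{kkt} gives
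\[
\Re\left\{\overline{(e_j-h_j')}\,(h_j'-h_j)\right\}\geq\tn{\m h'_\Omega-\m h_\Omega}^2\geq0.
\]
Since $e_j$ is independent of $h_j$, the event
\[
\sigma\leq|e_j|\leq2\sigma,\qquad \Re\{\overline{e_j}h_j\}\geq|e_j||h_j|/\sqrt2
\]
has probability at least $(e^{-1}-e^{-4})/4$ given $h_j$. On this event, if $|h_j'|\leq\sigma/4$, then $(\frac1{\sqrt2}-\frac14)\sigma|h_j|\leq\frac94\sigma|h_j'|$ and so $|h_j|\leq5|h_j'|$. Otherwise $\sigma<4|h_j'|$. Therefore $E\min\{|h_j|^2,\sigma^2\}\leq CE|h_j'|^2$. Given $\Omega'$ and the noise, $j$ is uniform in $\Omega'$. Hence $E|h_j'|^2=E\tn{\m h'_{\Omega'}}^2/(L+1)$, and Theorem \ref{thm:main} applies to $\Omega'$.

2) If $\dn{\m g}\leq1$, then $T(\m g-JT\m g)=\m 0$ and $\tn{JT\m g}\leq C\sqrt{K/M}$. Splitting $\ip{\m h,\m g}$ accordingly and using Lemmas \ref{lem:taylor} and \ref{lem:inverse}, we get
\begin{equation}\label{hnorm}
\an{\m h}\leq C_3\left(D+\sqrt{K/M}\,\tn{\m h}\right)
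\end{equation}
for some $C_3=C_3(\Delta)\geq1$. Define
\[
Z=\sup\left\{\left|\tfrac1L\tn{\m g_\Omega}^2-\tfrac1M\tn{\m g}^2\right|:\ \tn{\m g}^2\leq M,\ \an{\m g}\leq2C_3\sqrt K\right\}.
\]

We use the following case of \cite[Theorem 1.1]{BDJR}. Let $\m\phi\in\bC^N$ be random with $\|\m\phi\|_\infty\leq1$, let $s\geq1$, and take $L\geq Cs\ln^2(es)\ln(eN)$ independent copies of $\m\phi$. With probability at least $1-2e^{-cL/s}$, the empirical mean of $|\m\phi^H\m c|^2$ is within $1/4$ of its expectation for all $\m c$ with $\|\m c\|_1^2\leq s$ and $E|\m\phi^H\m c|^2\leq1$.

By \eqref{grid} this applies with $N=4M$ and $s=16C_3^2K$. Since $Z\leq CK$ always, it gives $E(Z-\frac14)_+\leq CKe^{-cL/K}$ for sampling with replacement, indices being counted with multiplicity. The function $(Z-\frac14)_+$ is convex in the vector of multiplicities, so its expectation is no larger for sampling without replacement \cite{Ho,GN}. Hence $Z\leq1/2$ with probability at least $1-e^{-cL/K}$.

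Suppose that $Z\leq1/2$ and $\Omega$ is good. By \eqref{hnorm}, a nonzero $\m h$ divided by $\max\{\tn{\m h}/\sqrt M,D/\sqrt K\}$ is admissible in the definition of $Z$. It follows that $\tn{\m h}^2/M\leq2\tn{\m h_\Omega}^2/L+D^2/K$, and \eqref{basic} completes the proof.
\end{proof}

\subsection{Extension: Unknown Noise Variance}
Consider the square-root estimator \cite{BCW,BDS}
\begin{equation}\label{sqrt}
\min_{\m z\in\bC^M}\ \tau\an{\m z}+\tn{\m y_\Omega-\m z_\Omega}.
\end{equation}
Yang and Xie \cite[Theorem 2]{YX} showed that gridless SPICE for homoscedastic noise is equivalent to \eqref{sqrt} with $\tau=1$, and they observed that it overfits. A larger weight yields the minimax rate without knowledge of $\sigma$.

\begin{thm}\label{thm:sqrt}
Assume (A1), let $\Omega$ be good, and let $2C_2\sqrt\ell\leq\tau\leq\frac12\sqrt{L/(C_0K)}$. Then any solution $\widehat{\m z}$ of \eqref{sqrt} satisfies $\frac1LE\tn{\widehat{\m z}_\Omega-\m z^o_\Omega}^2\leq C\sigma^2K\tau^2/L$.
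\end{thm}
\begin{proof}
Define $\m h$ and $D$ as before. Inequalities \eqref{normdiff} and \eqref{noisebd} did not use optimality and remain valid. Comparing the objective at $\widehat{\m z}$ and $\m z^o$ gives
\begin{equation}\label{compare}
\tn{\m e_\Omega-\m h_\Omega}-\tn{\m e_\Omega}\leq\tau\tn{\m v}\tn{\m h_\Omega}-\tau\gamma D.
\end{equation}
As $\tau\tn{\m v}\leq1/2$, this implies $\tn{\m h_\Omega}\leq4\tn{\m e_\Omega}$. Multiply \eqref{compare} by $\tn{\m e_\Omega-\m h_\Omega}+\tn{\m e_\Omega}$, which lies between $\tn{\m e_\Omega}$ and $6\tn{\m e_\Omega}$. By \eqref{noisebd},
\[
\tn{\m h_\Omega}^2\leq\left(2\xi+6\tau\tn{\m v}\tn{\m e_\Omega}\right)\tn{\m h_\Omega}+\left(160\sigma\sqrt{L\ell}-\tau\gamma\tn{\m e_\Omega}\right)D.
\]
If $\tn{\m e_\Omega}\geq\sigma\sqrt L/2$, the last term is nonpositive, and this case contributes at most $C\sigma^2K\tau^2$ to $E\tn{\m h_\Omega}^2$. The other case has probability at most $2/L$ by Chebyshev's inequality, and it contributes at most $8\sigma^2$.
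\end{proof}

\section{Optimality}\label{sec:opt}
\subsection{The Rate and the Sample Size}
Fano's method requires a family of signals that remain far apart on $\Omega$. The certificate supplies this property.

\begin{thm}\label{thm:lower}
Let $\Delta>\Delta_*$ and let $\Omega$ be uniformly random of size $L\geq C_1K\ln(eM)$. For every estimator $\widetilde{\m z}$ based on $(\Omega,\m y_\Omega)$, there is a signal \eqref{model} satisfying (A1) such that
\[
\frac1LE\tn{\widetilde{\m z}_\Omega-\m z^o_\Omega}^2\geq c\,\sigma^2\frac{K\ln(eM/K)}L.
\]
\end{thm}
\begin{proof}
Put $n=\lfloor M/(\Delta K)\rfloor$. Since $C_1$ is large, $n\geq256$ and $\ln n\geq c\ell$. Split the points $\Delta,2\Delta,\dots,nK\Delta$ into $K$ groups of size $n$. Independently for each $k$, draw $x_k$ uniformly from group $k$ and $s_k$ uniformly from $\{\pm\alpha\}$, where $\alpha^2=\sigma^2\ln n/(16L)$. The mutual information between the signal and the data is at most $E\tn{\m z^o_\Omega}^2/\sigma^2=K\ln n/16$.

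Let $\m z'$ be a member of this family that is nearest to $\widetilde{\m z}$ on $\Omega$. Let $N$ count the groups in which $\m z'$ and $\m z^o$ have different frequencies. Of the $n^K$ frequency vectors, at most $2^Kn^{K/2}$ differ from a given one in fewer than $K/2$ places. Fano's inequality (in the form of \cite{DW}) gives
\[
P(N<K/2)\leq\frac{K\ln n/16+\ln2}{K\ln(\sqrt n/2)}\leq\frac12.
\]
By Lemma \ref{lem:sample}, $\Omega$ is good for $\m z^o$ with probability at least $3/4$. So with probability at least $1/4$, both \eqref{cert} and $N\geq K/2$ hold. In that case
\[
\gamma\alpha K/2\leq\Re\ip{\m z^o-\m z',\m v}\leq2\sqrt{C_0K/L}\,\tn{\widetilde{\m z}_\Omega-\m z^o_\Omega}.
\]
The MSE averaged over the family is therefore at least $c\alpha^2K$.
\end{proof}

\begin{rem}
Both terms of $K\ln M=K\ln(M/K)+K\ln K$ have a role in (A2). Below the first, the rate \eqref{fast} is no better than the error $\sigma^2$ of the raw samples. The second is necessary for recovering the missing samples by any method, as the Dirac comb shows (cf.\ \cite{CRT}). Let $K\geq4$ divide $M$, let $f_k=(k-1)/K$, and let $L\leq M/2$. The signals are then all $K$-periodic sequences, so $\Omega$ must meet every residue class modulo $K$. A given class is missed with probability at least $(1-2/K)^L\geq e^{-4L/K}$. If $L\leq K\ln K/8$, negative association \cite{JP} shows that all classes are met with probability at most $e^{-\sqrt K}$.
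\end{rem}

\subsection{The Separation}
Below the threshold, AST can retain almost all of the noise, even with complete data. The proof relates the error to the distance from the noise to a subdifferential, as in \cite{OH}.

\begin{thm}\label{thm:converse}
Let $0<\Delta<\Delta_*$. There is $K=K(\Delta)$ such that, for all large $M$, some signal $\m z^1=\sum_{k=1}^Ku_k\m a(x_k)$ with $|u_k|=1$ and $\Delta$-separated $X$ has the following properties.
\begin{enumerate}
\item $\an{\m z^1}<K$, so atomic norm minimization does not return its true decomposition.
\item For $\Omega=[M]$, $\m z^o=\alpha\m z^1$ and every fixed $\mu>0$,
\[
\liminf_{\alpha\to\infty}\frac1ME\tn{\widehat{\m z}-\m z^o}^2\geq\left(1-\frac KM\right)\sigma^2.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Take a finite $\Delta$-separated set $\{x_k\}$ and unimodular values $u_k$ that have no interpolant in the unit ball of $\cB_{1/2}$. Its $M$-periodic extension is $\Delta$-separated for large $M$. If $\an{\m z^1}=K$, any $\m v\in\partial\an{\m z^1}$ would give such an interpolant $q_{\m v}$. This proves 1).

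Let $\m z^1=\sum_lc_l\m a(x_l')$ be an optimal decomposition with distinct frequencies and $c_l\neq0$. Subtracting the true decomposition gives a nontrivial linear relation among atoms. Any $M$ atoms with distinct frequencies are independent, so there are more than $M-K$ points $x_l'$. Every $\m v\in\partial\an{\m z^1}$ satisfies $q_{\m v}(x_l')=c_l/|c_l|$. Hence $\mu\,\partial\an{\m z^1}$ lies in a complex affine subspace $\mathcal S$ of dimension less than $K$.

By \eqref{kkt}, the residual $\m r_\alpha=\m y-\widehat{\m z}$ satisfies $\dn{\m r_\alpha}\leq\mu$ and
\[
\Re\ip{\alpha\m z^1+\m e-\m r_\alpha,\ \m r-\m r_\alpha}\leq0\qquad\text{whenever }\dn{\m r}\leq\mu.
\]
Dividing by $\alpha$ shows that every limit point of $\m r_\alpha$ lies in $\mu\,\partial\an{\m z^1}$. Since $\widehat{\m z}-\m z^o=\m e-\m r_\alpha$, Fatou's lemma bounds the lower limit of $E\tn{\widehat{\m z}-\m z^o}^2$ from below by $E\operatorname{dist}(\m e,\mathcal S)^2\geq(M-K)\sigma^2$.
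\end{proof}

\begin{rem}
By Theorem \ref{thm:threshold}, Theorem \ref{thm:converse} applies to some fixed $\Delta>2$. It also shows that \eqref{fast} cannot hold for every $\Omega$. A block of $L$ consecutive samples is a complete data problem of size $L$, and frequencies satisfying (A1) may be much closer than $\Delta_*/L$.
\end{rem}

\section{Conclusion}\label{sec:con}
AST was shown to attain the minimax rate $\sigma^2K\ln(eM/K)/L$ from $O(K\ln M)$ random samples, for arbitrary amplitudes and phases. Noise and missing data were shown not to change the separation threshold $\Delta_*/M$, and this threshold was shown to exceed its conjectured value $2/M$.

Several questions remain. We have not determined $\Delta_*$ within $(2,2.52]$, and our argument gives no numerical lower bound beyond $2$. The constants are not optimized, and the endpoint $\Delta=\Delta_*$ is not covered. Finally, we do not know whether the factor $\ln^2(eK)$ in the second part of Theorem \ref{thm:missing} can be removed.

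\appendices
\section{Proof of Lemma \ref{lem:sample}}\label{app:sample}
We use the golfing scheme of Gross \cite{Gr}, with unequal batches and repeated trials as in \cite{Gr,CP}. It was adapted to continuous dictionaries in \cite{PKP}. Here the residual is measured in $\ell_2$ and the batches shrink geometrically, which avoids the additional logarithm.

Two concentration inequalities are needed. First, let $\m\zeta_j$ be independent centered vectors in a Hilbert space, with $\|\m\zeta_j\|\leq a$ and $\sum E\|\m\zeta_j\|^2\leq v$. Then \cite{Pi}
\begin{equation}\label{bern}
P\left(\Big\|\sum_j\m\zeta_j\Big\|\geq s\right)\leq2\exp\left(-\frac{s^2}{2v+2as/3}\right).
\end{equation}
Second, consider a sum of independent positive semidefinite $n\times n$ matrices of norm at most $a$, whose expectation is at least $vI$. It is at least $(v/2)I$ except with probability $ne^{-v/(8a)}$ \cite{Tr}.

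Put $\theta=\gamma_0/(90A^2)$, let $B$ be a large constant depending on $A$ and $\theta$, and set
\[
\Lambda=\lfloor L/(14BK)\rfloor,\qquad N_m=\lceil2^{-m}\Lambda\rceil,\qquad \rho_m=A4^{-m}.
\]
We take $C_1$ so large that $\Lambda\geq\ln(eM/\theta)$. Let $S_1,S_2,\dots$ be independent random sets, each containing every index independently with probability $p_0=BK/M$. A union of $n\leq7\Lambda$ of them has inclusion probability between $np_0/2$ and $np_0$.

\emph{Step 1: One trial.} Let $0\leq m<\Lambda$ and let $\m g$ be fixed with $\rho(\m g)\leq\rho_m$. Let $S$ be the union of $N_m$ unused sets and $p$ its inclusion probability. Put $t=pM/K\geq BN_m/2$ and $\widetilde{\m g}=\m g_S/p$. The trial succeeds if
\begin{equation}\label{trial}
\tn{T(\widetilde{\m g}-\m g)}\leq\frac{\sqrt K\rho_m}{4A},\qquad
\tn{\widetilde{\m g}}^2\leq\frac{2\rho_m^2}t,\qquad
\dn{\widetilde{\m g}-\m g}\leq2^{m+1}\theta\rho_m.
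\end{equation}
The entries of $\widetilde{\m g}-\m g$ are independent, centered and bounded by $\rho_m/t$, and their variances sum to at most $\rho_m^2/t$.
\begin{itemize}
\item The columns of $T$ have norm at most $\sqrt{11K}$. By \eqref{bern}, the first condition fails with probability at most $2e^{-ct/A^2}$, where $c$ is absolute.
\item The quantity $(t/\rho_m)^2\tn{\widetilde{\m g}}^2$ is a sum of independent variables in $[0,1]$ and has mean at most $t$. By Chernoff's bound, the second condition fails with probability at most $e^{-t/3}$.
\item Apply \eqref{bern} at each point of $G$ with $s=2^m\theta\rho_m$. By \eqref{grid}, the third condition fails with probability at most $8Me^{-2^mt\theta^2/3}\leq8Me^{-B\theta^2\Lambda/6}$.
\end{itemize}
Since $\Lambda\geq\max\{N_m,\ln(eM)\}$, for large $B$ the trial fails with probability at most $e^{-2N_m}$.

\emph{Step 2: Iteration.} Start from $\m g_0=\m w$. At stage $m=0,\dots,\Lambda-1$, repeat the trial for $\m g_m$ with the next unused sets until it succeeds. Call the result $\widetilde{\m g}_m$ and put
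\[
\m g_{m+1}=JT(\m g_m-\widetilde{\m g}_m).
\]
Lemma \ref{lem:inverse} and \eqref{trial} give $\rho(\m g_{m+1})\leq\rho_{m+1}$ and $\dn{\m g_{m+1}}\leq A\dn{\widetilde{\m g}_m-\m g_m}$. The vector $\m v'=\sum_{m<\Lambda}\widetilde{\m g}_m$ satisfies
\[
T(\m w-\m v')=T(\m g_{\Lambda-1}-\widetilde{\m g}_{\Lambda-1}),\qquad
\m v'-\m w=\sum_{m=0}^{\Lambda-1}(\widetilde{\m g}_m-\m g_m)+\sum_{m=1}^{\Lambda-1}\m g_m.
\]
Using \eqref{trial} and summing geometric series, we find
\begin{equation}\label{golf}
\tn{T(\m w-\m v')}\leq4^{-\Lambda}\sqrt K,\qquad \dn{\m v'-\m w}\leq8A^2\theta,\qquad \tn{\m v'}\leq\frac{4A}{\sqrt{B\Lambda}}\leq C\sqrt{K/L}.
\end{equation}

Let $Z_m$ be the number of sets used at stage $m$. Conditionally on the earlier stages,
\[
Ee^{Z_m}\leq\sum_{n\geq1}e^{nN_m}e^{-2(n-1)N_m}\leq e^{2N_m}.
\]
As $\sum_{m<\Lambda}N_m\leq3\Lambda$, Markov's inequality gives $P(\sum_mZ_m>7\Lambda)\leq e^{-\Lambda}$. Outside this event, $\m v'$ is supported on $\Omega'=S_1\cup\dots\cup S_{7\Lambda}$.

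\emph{Step 3: Exact interpolation.} Let $T'$ consist of the columns of $T$ indexed by $\Omega'$. By Lemma \ref{lem:inverse}, $E[T'T'^H]\geq(3B\Lambda K/A^2)I$. For large $B$, the matrix inequality above gives $T'T'^H\geq I$ except with probability $2Ke^{-3B\Lambda/(88A^2)}\leq e^{-\Lambda}$. The vectors $\m a(x_k)_{\Omega'}$ are then independent, and there is $\m v''$ supported on $\Omega'$ with
\[
T\m v''=T(\m w-\m v'),\qquad \tn{\m v''}\leq4^{-\Lambda}\sqrt K\leq\theta\sqrt K/M.
\]
By \eqref{parseval}, $\dn{\m v''}\leq\theta$. So $\m v=\m v'+\m v''$ satisfies $T(\m v-\m w)=\m 0$ and $\dn{\m v-\m w}\leq9A^2\theta$. Lemma \ref{lem:taylor} yields $|q_{\m v}-q_{\m w}|\leq\gamma_0d^2/2$. Together with Lemma \ref{lem:complete} and \eqref{golf}, this proves \eqref{cert} for $\Omega'$.

\emph{Step 4: Subsets of size $L$.} With $L$ held fixed in \eqref{cert}, the required properties are preserved when the set is enlarged. Given its size, $\Omega'$ is uniformly distributed. Also $P(|\Omega'|\leq L)\geq1/2$, because $E|\Omega'|\leq L/2$. A uniform subset of size $L$ therefore fails with probability at most twice that of $\Omega'$, hence at most $4e^{-\Lambda}\leq e^{-cL/K}$. \qed

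\section{Proof of Lemma \ref{lem:noise}}\label{app:noise}
For $m\geq K$, consider the subspaces spanned by $\{\m t_\Omega:\m t\in V\}$ and $m$ vectors $\m a(x)_\Omega$ with $x\in G$, repetitions allowed. Each has dimension at most $3m$, and their number is at most
\[
\binom{4M+m-1}m\leq(5eM/K)^m\leq e^{3m\ell}.
\]
If $\Pi$ is the orthogonal projection onto one of them, Gaussian concentration gives $P(\tn{\Pi\m e}>\sigma\sqrt{3m}+\sigma s)\leq e^{-s^2}$. Let $\zeta$ be the supremum of $(\tn{\Pi\m e}-4\sigma\sqrt{m\ell})_+$ over all $m\geq K$ and all these subspaces. Then
\[
P(\zeta>\sigma s)\leq\sum_{m\geq K}e^{3m\ell}e^{-(2\sqrt{m\ell}+s)^2}\leq e^{-s^2}.
\]
Hence $\xi=8\sigma\sqrt{K\ell}+2\zeta$ satisfies the moment bound.

Now fix $\m e$, $\m h$ and $\m t$. We may assume $\m h_\Omega\neq\m 0$. By \eqref{grid}, $\m h-\m t=\sum_{x\in G}c_x\m a(x)$ with $B=\|\m c\|_1\leq2\an{\m h-\m t}$. Put $m=K+\lfloor B^2L/\tn{\m h_\Omega}^2\rfloor$. Let $\m g$ be the average of $m$ independent vectors, each equal to $B(c_x/|c_x|)\m a(x)$ with probability $|c_x|/B$. If $B=0$, let $\m g=\m 0$. Denoting expectation over $\m g$ by $E'$, we have
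\[
E'\m g=\m h-\m t,\qquad E'\tn{(\m t+\m g-\m h)_\Omega}^2\leq B^2L/m\leq\tn{\m h_\Omega}^2.
\]
Every value of $(\m t+\m g)_\Omega$ lies in one of the subspaces above. Therefore
\[
|\ip{\m h_\Omega,\m e}|\leq E'|\ip{(\m t+\m g)_\Omega,\m e}|\leq2\tn{\m h_\Omega}\left(4\sigma\sqrt{m\ell}+\zeta\right).
\]
Since $\sqrt m\,\tn{\m h_\Omega}\leq\sqrt K\tn{\m h_\Omega}+B\sqrt L$, the lemma follows. \qed

\end{document}
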